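# A short proof of the limit theorems for linear eigenvalue statistics of random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitriu, Johnson, Pal and Paquette found the limit laws of linear eigenvalue statistics in the permutation model of random regular graphs. The limit is a series of Poisson variables for fixed degree and is Gaussian for slowly growing degree. We give a short elementary proof under weaker hypotheses. For fixed degree it needs no eigenvalue estimate. We also give short proofs of stronger forms of their two supporting theorems: the Poisson approximation for cycle counts, and the $O(\sqrt d)$ bound on the second eigenvalue for all $d$ and $n$.

## 1. Results

### Notation

Let $\pi_1,\dots,\pi_d$ be independent uniform permutations of $[n]$, where $d\ge2$, and let $P_i$ be their matrices. The $2d$-regular multigraph $G$ has an edge labelled $\pi_i$ from $x$ to $\pi_i(x)$ for all $x$ and $i$. Its adjacency matrix is $A=\sum_i(P_i+P_i^\top)$.

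Put $q=2d-1$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A/\sqrt q$. Thus $|\lambda_i|\le\lambda_1=q^{1/2}+q^{-1/2}$. Write $\operatorname{Tr}f=\sum_i f(\lambda_i)$.

A *letter* is one of the symbols $\pi_i^{\pm1}$. Let $W_k$ be the set of cyclically reduced words $w_1\cdots w_k$, meaning that $w_{t+1}\ne w_t^{-1}$ for all $t$ modulo $k$. Choosing the letters one at a time shows that $a_k=|W_k|$ satisfies
$$(q-1)^k\le a_k\le(q+1)q^{k-1},\qquad \sum_{j\le k}a_j\le 2q^k .$$

A vertex $x_0$ and a word $w$ define the walk $x_t=w_t(x_{t-1})$. Let $N_k$ count the pairs $(x_0,w)\in[n]\times W_k$ whose walk is closed. These are the cyclically non-backtracking walks. Let $C_k$ be the number of $k$-cycles of $G$, including loops and pairs of parallel edges. Each $k$-cycle is traced by exactly $2k$ pairs $(x_0,w)$.

Let $Z_1,Z_2,\dots$ be independent Poisson variables with means $\nu_k=a_k/(2k)$, and put
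$$N_k^\infty=\sum_{j\mid k}2jZ_j,\qquad \mu_k=\mathbb EN_k^\infty\le2q^k .$$

Finally, define polynomials by $\Phi_0=1$ and, for $k\ge1$,
$$\Phi_k(z+z^{-1})=z^k+z^{-k},\qquad \Gamma_k=\Phi_k+\delta_k,\qquad \delta_k=(q-1)q^{-k/2}\,\mathbf 1_{k\text{ even}} .$$

### The main theorem

**Theorem 1.** Let $n\to\infty$.

**(a)** Let $d$ be fixed. Suppose that $f=c_0+\sum_{k\ge1}c_k\Gamma_k$ on $[-\lambda_1,\lambda_1]$, where $\sum_k k^2q^{k/2}|c_k|<\infty$. Then
$$\operatorname{Tr}f-nc_0\ \Longrightarrow\ \sum_{k\ge1}c_kq^{-k/2}N_k^\infty ,$$
and the limit is infinitely divisible.

**(b)** Let $d\to\infty$, and let $r\to\infty$ be integers with $q^{3r/2}=o(n)$. Let $f=\sum_{k\ge0}c_k\Phi_k$ be entire with real coefficients, and put $f_r=\sum_{k\le r}c_k\Phi_k$. Assume either
$$\sum_{k>r}(n+k^2q^{k/2})|c_k|\to0, \tag{A}$$
or
$$n\sup_{|x|\le1225}|f(x)-f_r(x)|\to0\quad\text{and}\quad f(\lambda_1)-f_r(\lambda_1)\to0. \tag{B}$$
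Then, with $\kappa_n=\sum_{k=1}^rc_k(q^{-k/2}\mu_k-n\delta_k)$,
$$\operatorname{Tr}f-nc_0-\kappa_n\ \Longrightarrow\ \mathcal N\Big(0,\sum_{k\ge1}2kc_k^2\Big).$$

This contains Theorems 35 and 39 of [DJPP]. Section 6 checks the hypotheses, corrects a reversed inequality in the printed statement of Theorem 39, and derives the functional limit theorems of that paper.

We also prove the following two results. Constants in $O(\cdot)$ are absolute.

**Theorem 2.** For all $n,r\ge1$ and $d\ge2$, the total variation distance between $(C_k)_{k\le r}$ and $(Z_k)_{k\le r}$ is $O(q^{3r/2}/n)$. The same holds for $(N_k)_{k\le r}$ and $(N_k^\infty)_{k\le r}$.

**Theorem 3.** Let $\Lambda=\sqrt q\max_{i\ge2}|\lambda_i|$, the norm of $A$ on $\mathbf 1^\perp$. For all $n,d\ge2$ and $m>0$,
$$\mathbb P\big(\Lambda\ge175(m+6)\sqrt d\,\big)\le n^{-m}.$$

### Previous work

The proof in [DJPP] has three parts.

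1. Poisson approximation with error $O(q^{2r}/n)$ (their Theorem 11), proved by planting a cycle and enumerating the ways in which other cycles overlap it.
2. Tightness in weighted sequence spaces, using large deviations and a modified logarithmic Sobolev inequality.
3. Eigenvalue estimates. For fixed $d$ they use Friedman's theorem [F]. For growing $d$ they extend the Kahn–Szemerédi argument [FKS], obtaining $\Lambda<(36000+2400m)\sqrt d$ outside an event of probability $n^{-m}+O(e^{-cn})$ (their Theorem 24).

Johnson and Pal [JP] improved the Poisson error to $O(q^{2r-1}/n)$. Johnson's thesis [J], which gives a unified account of these limit theorems, improved it to $O(r^2q^r\log q/n)$. Cook, Goldstein and Johnson [CGJ] gave a general version of the Kahn–Szemerédi argument.

Chen, Garza-Vargas, Tropp and van Handel [CGTV] found a short proof of Friedman's theorem by the polynomial method. Together with [BvH], it gives $\Lambda=(2+o(1))\sqrt q$ with probability $1-o(1)$ for any $d=d(n)$. See also [T] for growing degree. The shortest earlier route to the limit theorems that I know follows [DJPP], with its Poisson input taken from [JP] and its spectral input from [CGTV].

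### What is new

* **Fixed degree needs no spectral estimate.** The elementary bound $\mathbb EN_k\le3k^2q^k$ holds for all $k$ and $n$, so one can pass to the limit term by term. The same bound handles growing degree under (A).
* **Poisson approximation needs no enumeration of overlaps.** We follow a path already present in $G$ and close it with one transposition. Only cycles through two vertices can be affected.
* **The eigenvalue bound needs no nets, martingales, discrepancy estimates or polynomial method.** Random swaps introduce independent signs, after which a crude count of walks suffices. This bound is used only under (B).

A variance bound replaces the tightness arguments. Beyond basic probability and linear algebra, the only outside result used is the textbook bound for the one-dimensional Stein equation.

Theorems 2 and 3 strengthen their counterparts in [DJPP]. They do not reach the rate of [J] or the sharp constant of [F, CGTV], neither of which is needed here.

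## 2. Two elementary facts

### The trace identity

For $k\ge1$,
$$\operatorname{Tr}\Gamma_k=q^{-k/2}N_k. \tag{1}$$

This is the Ihara–Bass formula [B]; here is its standard proof. Index matrices by the $2dn$ pairs $(x,\sigma)$ of a vertex and a letter. Let $J$ be the matrix of the fixed-point-free involution $(x,\sigma)\mapsto(\sigma(x),\sigma^{-1})$. Let $T$ be the $2dn\times n$ matrix with $T_{(x,\sigma),y}=\mathbf 1_{x=y}$.

Then $B=JTT^\top-J$ is the non-backtracking matrix, so $\operatorname{tr}B^k=N_k$. Also $T^\top T=(q+1)I$ and $T^\top JT=A$. Using $(I+\theta J)^{-1}=(I-\theta J)/(1-\theta^2)$, we get
$$\begin{aligned}\det(I-\theta B)&=\det(I+\theta J)\,\det\big(I-\theta T^\top(I+\theta J)^{-1}JT\big)\\&=(1-\theta^2)^{(d-1)n}\det(I-\theta A+q\theta^2I).\end{aligned}$$
Write $\lambda_i=z_i+z_i^{-1}$. The eigenvalues of $B$ are therefore the numbers $\sqrt q\,z_i^{\pm1}$, together with $1$ and $-1$, each $(d-1)n$ times. Summing their $k$th powers gives (1).

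### Exploring a walk

We use the exposure argument of Broder and Shamir [BS]. Follow a given word from a given vertex, revealing edges only when they are needed. A step is *free* if its edge has not yet been revealed. If $b$ edges have been revealed, the endpoint of a free step is uniform on a set of at least $n-b$ vertices.

A *collision* is a free step that ends at a vertex already visited. The *range* of a walk is the subgraph it traverses. The *rank* of a connected graph is $\#\text{edges}-\#\text{vertices}+1$. The rank of the range equals the number of collisions.

Given the past, each of the first $k$ free steps is a collision with probability at most $2k/n$. Indeed, the probability is at most $k/(n-k)$ if $k\le n/2$, and the claim is trivial otherwise. A union bound gives, for all $k,n\ge1$ and $s\ge0$,
$$\mathbb P(\text{the range has at most $k$ edges and rank at least $s$})\le(2k^2/n)^s. \tag{2}$$

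The range of a walk counted by $N_k$ has minimum degree at least two, so its rank is at least one. Hence
$$\mathbb EN_k\le na_k\cdot\frac{2k^2}{n}\le3k^2q^k\qquad\text{for all }k,n. \tag{3}$$

If the rank is exactly one, then the range is a cycle and the walk goes around it a whole number of times. There are $\sum_{j\mid k}2jC_j$ such walks. Taking $s=2$ in (2) gives
$$\mathbb P\Big(N_k\ne\sum_{j\mid k}2jC_j\Big)\le\frac{4k^4a_k}{n}. \tag{4}$$

## 3. Poisson approximation by one transposition

We prove Theorem 2. We may assume $n\ge4r$, since otherwise $q^{3r/2}/n\ge1$. Call a cycle *short* if its length is at most $r$. Write $\mathbf C=(C_1,\dots,C_r)$, and let $\mathbf e_k$ denote a coordinate vector.

**Lemma 4.** Condition $G$ to contain a given set $F$ of at most $r$ labelled edges. The probability that a given vertex $v$ lies on a short cycle not contained in $F$ is at most $4q^r/n$.

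*Proof.* Fix $w\in W_j$ with $j\le r$, and suppose that $w$ traces such a cycle from $v$. Let step $t$ be its last step outside $F$, and let $z$ be the endpoint of that step.

Both $t$ and $z$ are determined by $F$, $v$ and $w$: follow $w$ backwards from $v$ for as long as the edges of $F$ allow. Now explore forwards from $v$, with $F$ already revealed. A cycle repeats no edge, so step $t$ must be free and must land at $z$. This has probability at most $1/(n-2r)\le2/n$. There are at most $2q^r$ words to consider. ∎

**Lemma 5.** For $k\le r$ and bounded $g:\mathbb Z_+^r\to\mathbb R$,
$$\mathbb E\big[\nu_kg(\mathbf C+\mathbf e_k)-C_kg(\mathbf C)\big]=O\big(\nu_k\|g\|_\infty\,q^r/n\big).$$

*Proof.* Fix $w\in W_k$ and put $\sigma=w_k$. Choose a uniform vertex $x$ independently of $G$, and follow $w$ to get $x=x_0,x_1,\dots,x_k=y$. Given $G$, each of $x$ and $y$ is uniform. Let $D$ be the event that $x_0,\dots,x_{k-1}$ are distinct. By (2), $\mathbb P(D^c)\le2k^2/n$.

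On $D$, form $G'$ by replacing the permutation $\sigma$ with $(x\,y)\circ\sigma$, and its inverse accordingly. If $x=y$, nothing changes. Let $\mathbf C'$ be the vector of cycle counts of $G'$.

Condition on distinct $x_0,\dots,x_{k-1}$. This path fixes $b_w<k$ values of $\sigma$, where $b_w$ depends only on $w$. Since $w$ is cyclically reduced, $\sigma(x_{k-1})$ has not been fixed, and $x$ has not been used as a value of $\sigma$. Thus $y$ is uniform on the $n-b_w$ unused values, one of which is $x$.

The transposition therefore preserves the path and closes it into a $k$-cycle $\gamma$. For each value of $y$, it is a bijection from the configurations containing the path and satisfying $\sigma(x_{k-1})=y$ onto the configurations containing $\gamma$. Hence, *given the path, $G'$ is independent of $y$ and is a uniform configuration containing $\gamma$.*

The pair $(x,w)$ traces a $k$-cycle of $G$ exactly when $D$ holds and $y=x$, and then $G'=G$. Consequently
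$$\mathbb E[C_kg(\mathbf C)]=\frac n{2k}\sum_{w\in W_k}\mathbb E[g(\mathbf C');D,\ y=x]=\frac1{2k}\sum_{w\in W_k}\frac n{n-b_w}\,\mathbb E[g(\mathbf C');D]. \tag{5}$$

Every edge removed or added meets $x$ or $y$. So on $D$ we have $\mathbf C'=\mathbf C+\mathbf e_k$ unless

* $x$ or $y$ lies on a short cycle of $G$, or
* $x$ or $y$ lies on a short cycle of $G'$ other than $\gamma$.

Each of these events has probability at most $8q^r/n$, by Lemma 4 with $F=\varnothing$ and $F=\gamma$ respectively. Also $n/(n-b_w)=1+O(r/n)$. Each of the $a_k$ summands on the right of (5) is thus $\mathbb Eg(\mathbf C+\mathbf e_k)+O(\|g\|_\infty q^r/n)$. ∎

We now use the following standard fact. If $Z$ is Poisson with mean $\nu$ and $\varphi:\mathbb Z_+\to[0,1]$, then there is a function $g$ with
$$\nu g(j+1)-jg(j)=\varphi(j)-\mathbb E\varphi(Z)\quad(j\ge0),\qquad\|g\|_\infty\le2\nu^{-1/2}. \tag{6}$$
For indicators see [BHJ, Lemma 1.1.1]. The general case follows by writing $\varphi=\int_0^1\mathbf 1_{\varphi>t}\,dt$.

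*Proof of Theorem 2.* As in [AGG, CDM], we apply (6) one coordinate at a time. Given $\varphi:\mathbb Z_+^r\to[0,1]$, put
$$\varphi_k(\mathbf x)=\mathbb E\varphi(x_1,\dots,x_k,Z_{k+1},\dots,Z_r).$$
By (6) in the $k$th coordinate, there is $g_k$ with $\|g_k\|_\infty\le2\nu_k^{-1/2}$ and
$$\varphi_k(\mathbf x)-\varphi_{k-1}(\mathbf x)=\nu_kg_k(\mathbf x+\mathbf e_k)-x_kg_k(\mathbf x).$$
Sum over $k$, set $\mathbf x=\mathbf C$ and apply Lemma 5:
$$\mathbb E\varphi(\mathbf C)-\mathbb E\varphi(Z_1,\dots,Z_r)=O\Big(\frac{q^r}n\sum_{k\le r}\nu_k^{1/2}\Big)=O(q^{3r/2}/n).$$
The claim for $(N_k)$ follows from (4), because $\sum_{k\le r}k^4a_k\le2r^4q^r=O(q^{3r/2})$. ∎

## 4. Proof of the main theorem

We use the usual truncation principle. Suppose that $X_{n,\ell}\Rightarrow X^{(\ell)}$ for each fixed $\ell$. Suppose also that $X^{(\ell)}\Rightarrow X$ and $\limsup_n\mathbb E|X_n-X_{n,\ell}|\to0$ as $\ell\to\infty$. Then $X_n\Rightarrow X$.

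**Proof of (a).** By (1),
$$\operatorname{Tr}f-nc_0=\sum_{k\ge1}c_kq^{-k/2}N_k .$$
By Theorem 2, the sum of the first $\ell$ terms converges in law to $\sum_{k\le\ell}c_kq^{-k/2}N_k^\infty$. By (3), the remainder has $L^1$ norm at most $3\sum_{k>\ell}k^2q^{k/2}|c_k|$, uniformly in $n$. The limiting series converges in $L^1$ since $\mu_k\le2q^k$. The truncation principle gives the convergence.

The partial sums of the limiting series are linear combinations of independent Poisson variables, so their limit is infinitely divisible. ∎

**Proof of (b).** First, $\operatorname{Tr}(f-f_r)\to0$ in probability. Under (A), this holds because (1) and (3) give $\mathbb E|\operatorname{Tr}\Phi_k|\le3k^2q^{k/2}+n$. Under (B), it holds because Theorem 3 gives $\max_{i\ge2}|\lambda_i|\le1225$ with probability at least $1-1/n$.

Next, by (1),
$$\operatorname{Tr}f_r-nc_0-\kappa_n=\sum_{k=1}^rc_kq^{-k/2}(N_k-\mu_k).$$
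By Theorem 2, this is within $o(1)$ in total variation of $\sum_{k=1}^rc_k\xi_k$, where
$$\xi_k=q^{-k/2}\sum_{j\mid k}2j(Z_j-\nu_j).$$

The term of index $j$ in $\xi_k$ has variance $2ja_jq^{-k}$, so $\mathbb E\xi_k^2\le4k$. Fix $k$ and let $d\to\infty$. The terms with $j<k$ tend to zero in $L^2$. The term with $j=k$ tends in law to $\mathcal N(0,2k)$, because $\nu_k\to\infty$ and $a_k\sim q^k$. Hence any fixed finite set of the $\xi_k$ converges jointly to independent $\mathcal N(0,2k)$ variables.

Finally,
$$\mathbb E\Big|\sum_{\ell<k\le r}c_k\xi_k\Big|\le2\sum_{k>\ell}\sqrt k\,|c_k| .$$
The $c_k$ are the Laurent coefficients of $f(z+z^{-1})$ on $\mathbb C\setminus\{0\}$, so they decay faster than any exponential. The right side thus tends to zero as $\ell\to\infty$, and the truncation principle finishes the proof. ∎

## 5. The second eigenvalue

We prove Theorem 3. Symmetrization followed by a count of even walks is classical for matrices with independent entries; see [FK, S]. Random signings of graphs were used for spectral bounds in [BL]. Here the signs come from random swaps.

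Fix an integer $p\ge1$. For a random matrix $X$, put $\|X\|_*=(\mathbb E\|X\|^{2p})^{1/(2p)}$, where $\|\cdot\|$ is the operator norm. This is a norm, and conditional expectation does not increase it. With independent uniform signs $\varepsilon_i(x)$, independent of $G$, let
$$Y=\sum_{i=1}^d\sum_{x=1}^n\varepsilon_i(x)\,\mathbf e_{\pi_i(x)}\mathbf e_x^\top .$$

**Lemma 6.** $(\mathbb E\Lambda^{2p})^{1/(2p)}\le8\|Y\|_*$.

*Proof.* Let $S=\sum_iP_i$, where $P_i\mathbf e_x=\mathbf e_{\pi_i(x)}$, and let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. These matrices commute, so $\Lambda\le2\|S\Pi\|$.

Put $\ell=\lfloor n/2\rfloor$. For each $i$, independently of everything else, choose a uniform list $(u_{it},v_{it})_{t\le\ell}$ of $2\ell$ distinct vertices. Put $u'_{it}=\pi_i(u_{it})$ and $v'_{it}=\pi_i(v_{it})$, and set
$$X=\sum_{i,t}(\mathbf e_{u'_{it}}-\mathbf e_{v'_{it}})(\mathbf e_{u_{it}}-\mathbf e_{v_{it}})^\top .$$
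For a uniform pair $u\ne v$, we have $\mathbb E(\mathbf e_u-\mathbf e_v)(\mathbf e_u-\mathbf e_v)^\top=\frac2{n-1}\Pi$. Therefore $\mathbb E[X\mid G]=\frac{2\ell}{n-1}S\Pi$, and so $\|S\Pi\|_*\le\|X\|_*$.

The primed and unprimed lists are independent and uniform. Swapping $u'_{it}$ with $v'_{it}$ preserves their joint law and changes the sign of one summand of $X$. We may thus multiply the summands by independent uniform signs $\varepsilon_{it}$ without changing the law of $X$. Expanding the products then gives four matrices, each distributed as
$$X_0=\sum_{i,t}\varepsilon_{it}\,\mathbf e_{\pi_i(u_{it})}\mathbf e_{u_{it}}^\top .$$
This matrix has the law of the conditional expectation of $Y$ given $G$, the lists, and the signs $\varepsilon_i(u_{it})$. Hence $\|X\|_*\le4\|X_0\|_*\le4\|Y\|_*$. ∎

**Lemma 7.** Put $L=\log n$. If $p\ge L$, then $\mathbb E\|Y\|^{2p}\le4n\,(16p\sqrt d/L)^{2p}$.

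*Proof.* Let $H$ be the bipartite multigraph in which an edge of colour $i$ joins left vertex $x$ to right vertex $\pi_i(x)$. A walk in $H$ is determined by its start and its sequence of colours. The bound (2) holds for such walks, with the same proof.

Fix a left vertex $o$. Let $Q$ count the closed walks of length $2p$ from $o$ that use every edge an even number of times. Averaging over the signs gives
$$\mathbb E\|Y\|^{2p}\le\mathbb E\operatorname{tr}(Y^\top Y)^p=n\,\mathbb EQ .$$

The steps of such a walk can be paired so that paired steps have the same colour. Thus $Q\le(2p-1)!!\,d^p\le(pd)^p$, which proves the lemma if $p\ge L^2/256$. We may therefore assume $L\le p<L^2/256$. Then $L>256$, and $4p^2\le L^4\le\sqrt n$.

Define the *core* $K$ of a walk by repeatedly deleting from its range vertices of degree one other than $o$. The range consists of $K$ with trees attached. Suppose that $K$ has $j$ edges and rank $s$. Each edge is used at least twice, so $j\le p$.

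*Counting walks with a given core.* All degrees in $K$ are at most $2s+1$. Indeed, $\sum_v(\deg_Kv-2)=2s-2$. If $j>0$, every term of this sum is nonnegative except possibly that of $o$, which is at least $-1$.

Each step of the walk has one of three types:

* along $K$, with at most $2s+1$ choices;
* away from $K$ in an attached tree, with at most $d$ choices;
* towards $K$, in which case it retraces the latest outward step not yet retraced.

At least $2j$ steps are along $K$, and the other two types occur equally often. So at most $p-j$ steps lead away from $K$. Summing over sequences of types, the number of walks with core $K$ is at most
$$d^{\,p-j}\big((2s+1)+1+1\big)^{2p}=d^{\,p-j}(2s+3)^{2p}.$$

*Counting cores.* Traverse $K$ from $o$ depth first: cross an unused edge of $K$ at the current vertex if there is one, and otherwise retrace the latest crossing not yet retraced. This walk has range $K$ and consists of $j$ crossings and $j$ retracings.

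Its colour sequence is determined by the times and colours of the crossings. It therefore belongs to a fixed set of at most $4^jd^j$ sequences. By (2), the expected number of possible cores in $H$ with $j$ edges and rank $s$ is at most $(4d)^j(2p^2/n)^s$.

*Summing.* Multiply the two counts and sum over $j\le p$ and $s$:
$$\mathbb EQ\le2(4d)^p\sum_{s\ge0}(2s+3)^{2p}(2p^2/n)^s .$$
Put $U=8p/L\ge8$. Then $2s+3\le U+2s\le Ue^{2s/U}$, so $(2s+3)^{2p}\le U^{2p}n^{s/2}$. Since $2p^2/\sqrt n\le1/2$, we obtain
$$\mathbb EQ\le4(4d)^pU^{2p}=4(16p\sqrt d/L)^{2p}.\qquad∎$$

*Proof of Theorem 3.* Take $p=\lceil(m+3)L/2\rceil$. By the two lemmas and Markov's inequality,
$$\mathbb P\big(\Lambda\ge128e\,p\sqrt d/L\big)\le4ne^{-2p}\le4n^{-m-2}\le n^{-m}.$$
Finally, $p/L\le(m+3)/2+1/\log2\le(m+6)/2$ and $64e<175$. ∎

## 6. Recovering the statements of [DJPP]

### Fixed degree (Theorem 35)

Suppose that $f$ is analytic in a neighbourhood of the filled ellipse
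$$\{z+z^{-1}:1\le|z|\le\sqrt q\}.$$
Laurent expansion gives $f=\sum c_k\Phi_k$ there, with $|c_k|\le\text{const}\cdot\rho^{-k}$ for some $\rho>\sqrt q$. Passing from the $\Phi_k$ to the $\Gamma_k$ changes only the constant term, so Theorem 1(a) applies.

The hypothesis in [DJPP] is that $f$ is analytic and bounded in the Bernstein ellipse of radius $2q^\alpha$, with $\alpha>2$. That ellipse contains the disc of radius $q^2-1>\lambda_1$, and hence contains ours.

### Growing degree (Theorem 39)

In [DJPP], $r=\lfloor\beta\log n/\log q\rfloor\to\infty$ with $\beta<1/2$, and $h$ is a function with $h(r)\ge\log q$ for all large $n$. The entire function $f$ is assumed to satisfy, for some $\alpha>2$ and $M>0$,
$$\text{(i)}\ \sup_{|x|\le38400}|f(x)-f_k(x)|\le Me^{-\alpha kh(k)}\ \text{ for all }k,\qquad\text{(ii)}\ f(\lambda_1)-f_r(\lambda_1)\to0 .$$
Their centring $m^f_r(n)$ is our $\kappa_n$.

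The parameter must satisfy $1/\alpha<\beta<1/2$, as explained below. Since $q^r=n^{\beta-o(1)}$, we have $q^{3r/2}=o(n)$ and $nq^{-\alpha r}\to0$. Thus (i) and (ii) imply (B), and Theorem 1(b) gives their conclusion.

If $h$ is nondecreasing, as in their example $h(x)=C\log x$, then for $k>r$ the Fourier formula for $c_k$ gives
$$|c_k|\le\sup_{[-2,2]}|f-f_{k-1}|\le Mq^{-\alpha(k-1)}.$$
So (A) holds. In that case neither hypothesis (ii) nor Section 5 is needed.

**The misprint.** The text of [DJPP] reads $\beta<1/\alpha$, but its proof uses $n^{1-\alpha\beta}\to0$, which requires the opposite inequality. The literal statement is false, as the following example shows.

Take $d=\lceil\log n\rceil$ and $h(k)=2\log k$. Let $c_k=k^{-7k}$ for even $k\ge2$, and $c_k=0$ otherwise. For every $\beta$ we have $\log r\sim\log q$, so eventually $q\le r^2$. Condition (i) holds with $\alpha=3$, and (ii) holds because $\Phi_k(\lambda_1)\le2k^k$ for $k>r$.

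The conclusion is true for $\beta=2/5$. The centring for $\beta=1/10$ exceeds the centring for $\beta=2/5$ by a sum of terms $c_k(n\delta_k-q^{-k/2}\mu_k)$, which are nonnegative for large $n$. The first nonzero term is $n^{1-7.5/10+o(1)}$, which tends to infinity. So the conclusion fails for $\beta=1/10$.

### The functional limit theorems (Theorems 21 and 22)

Let $r\to\infty$ with $q^{3r/2}=o(n)$, and let $\ell^2(\omega)$ be the sequence space with positive weights $\omega_k$.

Suppose that $d$ is fixed and $\sum_k\omega_k\mathbb E(N_k^\infty)^2<\infty$. Then $(N_k^\infty)_k$ lies in $\ell^2(\omega)$ almost surely, so it is the limit of its truncations. Theorem 2 gives $(N_k\mathbf 1_{k\le r})_k\Rightarrow(N_k^\infty)_k$ in $\ell^2(\omega)$.

Suppose that $d\to\infty$ and $\sum_kk\omega_k<\infty$. Then $\mathbb E\sum_{k>\ell}\omega_k\xi_k^2\le4\sum_{k>\ell}k\omega_k$, which tends to zero as $\ell\to\infty$. Apply Theorem 2, the finite-dimensional limit in Section 4, and the truncation principle in $\ell^2(\omega)$. They show that $\big(q^{-k/2}(N_k-\mu_k)\mathbf 1_{k\le r}\big)_k$ converges in law to a sequence of independent $\mathcal N(0,2k)$ variables.

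These two conditions on $\omega$ cover the weights used in [DJPP].
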